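\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rank}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}

\title{Picard Numbers of Abelian Covers of Varieties without Irrational Pencils}
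\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that the Picard numbers of the unramified abelian congruence covers of a smooth complex projective variety without irrational pencils are polynomial periodic. For surfaces, we compute the contribution of all but finitely many characters. In particular, the Picard number of a complete intersection surface in a simple abelian variety stays bounded under pullback by multiplication by $n$. The main new input is a vanishing theorem on cosets in the Picard variety modulo $p$. We combine it with the Deligne--Illusie splitting and the isogeny theorem to place each exceptional character in a subgroup of very small degree.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $X$ be a smooth connected complex projective variety. For $n\geq 1$, let $X_n\to X$ be the finite \'etale cover defined by $\pi_1(X)\to H_1(X,\Z/n)$. This paper determines how the Picard number $\rho(X_n)$ depends on $n$ for the following class of varieties.

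\begin{defn}
An \textit{irrational pencil} on $X$ is a surjective morphism from $X$ to a smooth curve of positive genus. We consider varieties which have none.
\end{defn}

Our main result reads as follows.

\begin{thm}\label{thm:main}
Suppose that $X$ has no irrational pencil. Then there are finitely many triples of integers $(a_i,e_i,m_i)$, with $e_i\geq0$ and $m_i\geq1$, such that for every $n\geq 1$,
\[\rho(X_n)=\sum_{i\,:\,m_i\mid n}a_in^{e_i}.\]
In particular, $\rho(X_n)$ is a polynomial in $n$ with periodic coefficients.
\end{thm}

For surfaces we can say where the classes come from. A character $\chi$ of $\pi_1(X)$ of finite order defines a cyclic cover $X_\chi$. Let $\rho(\chi)$ be the dimension of the $\chi$-eigenspace of $\NS(X_\chi)\otimes\C$, so that $\rho(X_n)=\sum_{\chi^n=1}\rho(\chi)$.

\begin{defn}
An irreducible curve $C$ on a surface $X$, with normalization $\widetilde C$, is \textit{degenerate} if $\Pic^0(X)\to\Pic^0(\widetilde C)$ has infinite kernel. We write $\nu(\chi)$ for the number of degenerate curves $C$ such that $\chi$ is trivial on $\pi_1(\widetilde C)$.
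\end{defn}

\begin{thm}\label{thm:surface}
Let $X$ be a surface with no irrational pencil. Then $X$ has finitely many degenerate curves, and
\[\rho(\chi)=\nu(\chi)\]
for all but finitely many characters $\chi$ of finite order. For all but finitely many $\chi$, the $\chi$-eigenspace of $\NS(X_\chi)\otimes\C$ lies in the span of the curves above the degenerate curves.
\end{thm}

Thus, up to a periodic function, $\rho(X_n)$ is the sum over the degenerate curves of the orders of the groups $\Hom(H_1(X,\Z)/H_1(\widetilde C,\Z),\Z/n)$.

\begin{cor}\label{cor:bounded}
Suppose that $\dim X\geq2$, that the Albanese variety of $X$ is simple, and that the Albanese map is finite. Then there is an $m$ such that $\rho(X_n)=\rho(X_{\gcd(n,m)})$ for all $n$.
\end{cor}

For example, let $X$ be a smooth surface which is a complete intersection of ample hypersurfaces in a simple abelian variety of dimension $g\geq3$. Then $X_n=[n]^{-1}X$. The Hodge number $h^{1,1}(X_n)$ grows like $n^{2g}$, while the Picard number is bounded. Unlike in a Noether--Lefschetz theorem, $X$ need not be general.

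Let us compare this with earlier work. Polynomial periodicity of Betti numbers of abelian congruence covers is due to Sarnak and Adams \cite{SA}. Hironaka \cite{Hir} proved it for first Betti numbers of branched covers of surfaces, and Budur \cite{Bu} for the Hodge numbers $h^{q,0}$. These invariants are controlled by cohomology jump loci. The Picard number also depends on the periods, and there is no evident subvariety of the character variety whose torsion points are the characters with $\rho(\chi)>0$. It has been computed in special branched towers, notably for Fermat surfaces by Shioda and Aoki \cite{Sh,Ao}, where the eigenspaces are one-dimensional.

The closest result is the recent theorem of Dolce and Tropeano \cite{DT}, who bound Mordell--Weil ranks in abelian towers of function fields and so answer questions of Silverman \cite{Sil} and Ellenberg \cite{El}. In terms of surfaces, this controls $\rho(\chi)$ when $\chi$ is pulled back from the base of a fixed pencil. We treat the complementary situation, in which there is no irrational pencil and the characters are arbitrary. To our knowledge, even Corollary \ref{cor:bounded} was open. We do not treat varieties with irrational pencils, or branched covers.

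Here is an outline of the method. After specializing to a number field, we regard a character of order $n$ as a torsion line bundle $L$, and reduce modulo a small prime $p\nmid n$. A divisor class on $X_\chi$ stays in the first step of the Hodge filtration under every iterate of the divided Frobenius. Modulo $p$, this operator is the Deligne--Illusie splitting, which varies algebraically with $L$. The use of this operator, the choice of $p$ of size polylogarithmic in $n$, and the comparison of the degrees $p$ and $p^2$ of Frobenius and of multiplication by $p$ on the Picard variety all appear, over curves, in \cite{DT}.

To use these ideas on a surface, we prove a vanishing theorem on $X\times T$, where $T$ is a coset in the Picard variety. It relies on the Fourier--Mukai transform, as in the generic vanishing theory of Hacon and Patakfalvi \cite{HP}. The outcome is that the unexpected characters in $T$ reduce into a proper closed subset of degree polynomial in $p$. An argument in the style of Hindry \cite{Hin} then gives a small endomorphism in characteristic $p$ which kills $L$, and the isogeny theorem lets us replace it by an endomorphism in characteristic zero. Iterating, we find $n\leq(\omega(n)+2)^c$, where $\omega(n)$ is the number of prime factors of $n$. This bounds $n$.

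Section \ref{sec:curves} discusses degenerate curves and fixes integral models. Section \ref{sec:cohomology} proves the vanishing theorem, and Section \ref{sec:chains} constructs the exceptional locus modulo $p$. The main results are deduced in Section \ref{sec:proof}, using two estimates on torsion points which are postponed to the appendix.

Throughout, $P=\Pic^\tau(X)$, $A=\Pic^0(X)$ and $g=\dim A$. We assume $g>0$, since otherwise there are only finitely many characters. We identify characters of finite order with torsion points $L\in P$, and write $X_L$, $\rho(L)$ and $\nu(L)$. The point $mL$ of $P$ is the line bundle $L^m$. The functions $\rho$ and $\nu$ are unchanged when $L$ is replaced by $mL$ with $m$ prime to the order of $L$. Until Subsection \ref{sub:periodic}, $X$ is a surface with no irrational pencil.

\section{Degenerate Curves and Integral Models}\label{sec:curves}

\subsection{Degenerate Curves}
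For a nonzero abelian subvariety $B\subset A$, let $f_B:X\to B^\vee$ be the Albanese map followed by the dual of the inclusion. Let $Z_B$ be the reduced union of the curves contracted by $f_B$. A curve $C$ is contracted exactly when $B\to\Pic^0(\widetilde C)$ is zero, so the degenerate curves are the components of the various $Z_B$. Let $\nu_B(L)$ be the number of components $C$ of $Z_B$ such that $L$ is trivial on $\widetilde C$.

\begin{lemma}\label{lem:finite}
Each $f_B$ is generically finite onto its image, so $\dim B\geq2$. If $H$ is ample, every degenerate curve satisfies $C^2<0$ and $C\cdot H\leq K_X\cdot H$. There are finitely many such curves.
\end{lemma}
\begin{proof}
The image of $f_B$ generates $B^\vee$. If it were a curve, we would obtain an irrational pencil. Hence some invariant $2$-form on $B^\vee$ has nonzero pullback. The divisor of this pullback contains $Z_B$, which bounds the degree. The Hodge index theorem shows that the intersection matrix of $Z_B$ is negative definite. Finally, integral curves of bounded degree form a bounded family, and those of negative self-intersection do not move.
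\end{proof}

Conversely, an irrational pencil gives a nonzero $B$ for which the image of $f_B$ is a curve. We will use this criterion in all dimensions.

\begin{lemma}\label{lem:lower}
The $\chi$-eigenspace of the span of the curves of $X_\chi$ above $Z_B$ has dimension $\nu_B(\chi)$. For all but finitely many $\chi$, there is a $B$ with $\nu_B(\chi)=\nu(\chi)$.
\end{lemma}
\begin{proof}
The curves above $Z_B$ have negative definite intersection matrix, so their classes are independent. The deck group permutes the curves above $C$ transitively, with stabilizer the image of $\pi_1(\widetilde C)$. The faithful character $\chi$ occurs once in this permutation representation if the stabilizer is trivial, and otherwise not at all.

For a set $I$ of degenerate curves, let $P_I\subset P$ be the closed subgroup of line bundles which are trivial on their normalizations. Discard the points of those $P_I$ which are finite. For any remaining $L$, take $I$ to be the set counted by $\nu(L)$, and take $B$ to be the identity component of $P_I$.
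\end{proof}

It remains to show that $\rho(L)\leq\nu(L)$ for almost all $L$. We will twice use the following fact. In a smooth polarized family of surfaces over an integral base, the integral curves of negative self-intersection and bounded degree form a constructible subset of a Hilbert scheme of finite type, with finite fibers. Consequently:
\begin{quote}
$(*)$ Over a dense open subset of the base, these curves are exactly the specializations of those on the geometric generic fiber.
\end{quote}

\begin{lemma}
To prove Theorem \ref{thm:surface}, we may assume that $X$ is defined over $\overline\Q$ and that the degenerate curves form a simple normal crossings divisor.
\end{lemma}
\begin{proof}
Spread $X$ out over a variety over $\overline\Q$. After a generically finite base change and shrinking, $(*)$ holds for curves of degree at most $K_X\cdot H$, and these curves have simultaneous normalizations. By \cite{No}, there is a closed fiber $X_s$ whose Picard variety has the same endomorphism algebra as $A$, and hence the same abelian subvarieties.

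Generic finiteness of $f_B$ is detected by the self-intersection of the pullback of an ample class, so $X_s$ has no irrational pencil. By Lemma \ref{lem:finite}, its degenerate curves are the specializations of those of $X$. Thus specialization preserves $\nu(L)$, while it can only increase $\rho(L)$. Finally, blowing up a point increases both $\rho(L)$ and $\nu(L)$ by one.
\end{proof}

\subsection{Fixing the Data}\label{sub:data}
We make these two assumptions, and fix the following objects.

First, every positive-dimensional component of $\{L\in P:H^1(X,L)\neq0\}$ comes from an irrational pencil \cite{GL,Be}, and the isolated points of this set are torsion \cite{Sim}. By Hodge symmetry and Serre duality, there is therefore a finite subgroup $\Sigma=P[m_0]$ such that
\begin{equation}\label{eq:gv}
H^j(X,\Omega^i_X\otimes L)=0\qquad\text{for }L\notin\Sigma\text{ and }i+j\neq2.
\end{equation}

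Next, there are finitely many bundles $\cE=\Omega_X^i(\log Z_B)$. For each, choose a presentation $\mathcal L_1\to\mathcal L_0\to\cE^\vee\to0$ by sums of line bundles. Choose a very ample $H$ such that all summands of all the $\mathcal L_i(H)$ are ample. For each of the finitely many divisors $Z_B$, use negative definiteness to choose an effective divisor $D_B$ supported on $Z_B$ with
\begin{equation}\label{eq:D}
(D_B+H)\cdot C\leq0\qquad\text{for every component $C$ of $Z_B$}.
\end{equation}

Write $P=A\times\Phi$ with $\Phi$ finite. Let $\cO(1)$ be a symmetric very ample line bundle on $A$, pulled back to $P$. The \textit{degree} of a closed subset of $P$ is the sum of the degrees of its irreducible components. Let $\lambda$ be the polarization defined by $\cO(1)$, let $\dagger$ be its Rosati involution, and put $\langle\alpha,\beta\rangle=\Tr(\alpha^\dagger\beta)$ and $\|\alpha\|^2=\langle\alpha,\alpha\rangle$. Let $\cP$ be the Poincar\'e bundle on $X\times P$, normalized at a point of $X$.

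Choose a number field $K$ over which these objects, the points of $\Phi$, the degenerate curves and all endomorphisms of $A$ are defined. By \cite{Se}, we may enlarge $K$ so that the image of $\Gamma=\mathrm{Gal}(\overline K/K)$ on the torsion of $A$ is the product of its images on the Tate modules.

Spread everything out over a localization of $\cO_K$. Outside a finite set of primes, the following hold:
\begin{enumerate}
\item $p\geq5$ is unramified in $K$ and does not divide $m_0|\Phi|\deg\lambda$.
\item $X$, its normal crossings divisor and $P$ have good reduction, and $P$ reduces to $\Pic^\tau$ of the reduction of $X$.
\item The properties above persist, and $(*)$ holds for curves of degree at most $K_X\cdot H$.
\item The higher direct images on $P$ of the $\Omega^i_X\otimes\cP$ commute with reduction.
\end{enumerate}
We call these primes \textit{good}; Lemma \ref{lem:generation} will exclude finitely many more. For each good $p$, we fix a place of $\overline K$ above it, with residue field $k=\overline{\mathbb F}_p$. From now on, $c$ denotes a positive constant, varying from line to line, which depends only on these data. It never depends on $p$, $B$ or $L$.

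\section{Cohomology along Cosets}\label{sec:cohomology}
Fix a nonzero abelian subvariety $B\subset A$. A good prime $p$ is \textit{large for $B$} if $p>(2\deg B)^{c_0}$, where $c_0\geq1$ is a constant which we will enlarge finitely many times. In this section $p$ is large for $B$, and we work over $k$, keeping the same letters for the reductions. Put $f=f_B$, $Z=Z_B$ and $D=D_B$.

\subsection{Preliminary Estimates}
Let $\lambda_B:B\to B^\vee$ be the induced polarization. Its degree $e=\chi(\cO_B(1))^2\leq(\deg B)^2$ is prime to $p$, so $B$ reduces to an abelian subvariety. Let $\theta$ be the rational numerical class on $B^\vee$ with $\lambda_B^*\theta\equiv\cO_B(1)$.

\begin{lemma}\label{lem:nef}
Over $k$, the map $f$ is generically finite of degree less than $p$ onto its image, and it contracts exactly the components of $Z$. There is a constant $c_1$ such that $tf^*\theta-D-H$ is nef for all $t\geq(2\deg B)^{c_1}$.
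\end{lemma}
\begin{proof}
The class $e\theta$ is the pushforward of $\cO_B(1)$, so $N=f^*(e\theta)$ is integral and nef. Restricting a linear functional to a subspace does not increase its norm. Hence, over $\C$, the pullback to $A^\vee$ of the Hermitian form of $\theta$ is dominated by the dual of the form of $\cO(1)$. It follows that $N\cdot H\leq ce$, and so $1\leq N^2\leq(N\cdot H)^2<p$.

Thus $f$ is generically finite of degree less than $p$, and in particular separable. The proof of Lemma \ref{lem:finite} now applies to the curves that it contracts. By $(*)$, these are reductions of curves $C$ in characteristic zero, and $N\cdot C=0$ means that $C\subset Z$.

Put $Q=D+H$. We have $|N\cdot Q|,|N\cdot K_X|\leq c\,N\cdot H$. For a suitable integer $s\leq c\,N\cdot H$, Riemann--Roch therefore gives $\chi(sN-Q)>0$, while $(K_X+Q-sN)\cdot H<0$. So $sN-Q$ is represented by an effective divisor $E$, and $E\cdot H\leq ce^2$.

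Let $s'\geq s$. The class $s'N-Q$ is nonnegative on curves outside $E$, and also on components of $Z$ by \eqref{eq:D}. Any other curve $C$ has $N\cdot C\geq1$ and $Q\cdot C\leq c\,H\cdot C\leq ce^2$. Hence $s'N-Q$ is nef for $s'\geq ce^2$.
\end{proof}

\begin{lemma}\label{lem:kodaira}
Let $Y\to X$ be finite \'etale, let $M$ be a nef line bundle on $Y$, and let $\cE=\Omega^i_X(\log Z)$. Then $H^j(Y,\cE(-H)\otimes M^{-1})=0$ for $j\leq1$.
\end{lemma}
\begin{proof}
The surface $Y$ lifts to $W_2(k)$, so it satisfies Kodaira vanishing by \cite[Corollaire 2.8]{DI}. Tensor the presentation of $\cE^\vee$ with $\omega_Y(H)\otimes M$. The terms $\mathcal L_0$ and $\mathcal L_1$ then have no higher cohomology, so the image of $\mathcal L_1$ has no $H^2$. Therefore $\cE^\vee\otimes\omega_Y(H)\otimes M$ has no $H^1$ or $H^2$. Apply Serre duality.
\end{proof}

\subsection{The Hodge and de Rham Sheaves}
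Let $T$ be either $P$ or a coset $L+B$, where $L$ has order prime to $p$. Let $\pi:X\times T\to T$ be the projection and $F$ the absolute Frobenius of $T$. All differentials are taken along $X$. For $q=p^i$ with $i\geq1$, the bundle $\cP^q$ has the canonical connection for which $p$th powers are horizontal. Define
\[\cG_i=R^{2-i}\pi_*(\Omega^i\otimes\cP),\qquad \cF_q=R^2\pi_*(\Omega^{\geq1}\otimes\cP^q),\qquad \cH_q=R^2\pi_*(\Omega^\bullet\otimes\cP^q),\]
and write $\cF=\cF_p$ and $\cH=\cH_p$. The map $[p^i]:T\to p^iT$ is finite flat and pulls $\cP$ back to $\cP^{p^i}$. Hence $\cF_q$ and $\cH_q$ are flat pullbacks of the sheaves $\cF$ and $\cH$ on $(q/p)T$.

Write $X'$ for the Frobenius twist of $X$. By \cite[Th\'eor\`eme 2.1]{DI}, the lifting of $X$ gives an isomorphism $\bigoplus_i\Omega^i_{X'}[-i]\simeq F_{X/k*}\Omega^\bullet_X$ in the derived category of $X'$. Pull it back to $X'\times T$, tensor with the twist of $\cP$, and push forward. This gives a decomposition, compatible with base change,
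\begin{equation}\label{eq:DI}
\cH\simeq F^*\cG_0\oplus F^*\cG_1\oplus F^*\cG_2.
\end{equation}
Let $\iota:F^*\cG_1\to\cH$ be the inclusion of the middle summand, and let $\gr:\cF\to[p]^*\cG_1$ be the natural map.

\begin{lemma}\label{lem:saturated}
Let $T=L+B$. Then $\pi_*(\Omega^1\otimes\cP^q)=0$. The map $\cF_q\to\cH_q/(\mathrm{torsion})$ is injective, and its cokernel is torsion-free.
\end{lemma}
\begin{proof}
Consider a perfect complex on $T$ whose fibers have cohomology in degrees $\geq a$, and in degrees $\geq m$ outside a finite set. If $m-a<\dim T$, then its cohomology sheaves vanish below degree $m$, and the one in degree $m$ is torsion-free. Indeed, by induction on $m$, the cokernel of the differential into degree $m$ has a free resolution of length $m-a$ locally. It therefore has positive depth at closed points, and it is locally free outside the finite set.

Apply this using \eqref{eq:gv} and $\dim T\geq2$. We find that $\pi_*(\Omega^1\otimes\cP)$ and $R^1\pi_*\cP$ vanish, and that $\cG_1$ and $\cG_2$ are torsion-free. So is $\cG_0$, unless $\dim T=2$ and $0\in T$. By flat pullback we may assume $q=p$. We have exact sequences
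\[0\to[p]^*\cG_2\to\cF\to[p]^*\cG_1,\qquad 0\to\cF\to\cH\to[p]^*\cG_0.\]
They show that $\cF$ is torsion-free, and they prove the lemma unless $T=B$ and $\dim B=2$.

In that case, let $\cP_B$ be the Poincar\'e bundle on $B^\vee\times B$. Recall that $R\pi_*\cP_B$ is the residue field of the origin, placed in degree $2$ \cite{Mu}. Since $p\nmid\deg f$, the trace splits $\cO\to Rf_*\cO$, so $R\pi_*\cP_B$ is a direct summand of $R\pi_*\cP$. The fibers of the complement have no $H^0$. Hence the torsion of $\cG_0$ is exactly the image of $R^2\pi_*\cP_B$.

Moreover, $f^*:R^2\pi_*(\Omega^1_{B^\vee}\otimes\cP_B)\to R^2\pi_*(\Omega^1_X\otimes\cP)$ is injective. Indeed, its composite with evaluation at the origin is $H^2(B^\vee,\Omega^1)\to H^2(X,\Omega^1)$, which is injective by Serre duality, since $p\nmid\deg f$.

Now let $x$ be a local section of $\cH$ whose image in $[p]^*\cG_0$ is torsion, say $f^*t$. The differential $d_1$ of the Hodge spectral sequence kills $f^*t$, so it kills $t$. On $B^\vee\times B$ this spectral sequence has a single row. Hence $t$ lifts to a section $y$ of the torsion sheaf $R^2\pi_*(\Omega^\bullet_{B^\vee}\otimes\cP_B^p)$, and $x-f^*y$ lies in $\cF$. Thus $\cH/(\cF+\mathrm{torsion})$ embeds in $[p]^*\cG_0/(\mathrm{torsion})$.
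\end{proof}

\begin{lemma}\label{lem:generation}
Let $T=P$. For a suitable integer constant $c$, the global sections of $\cF(cp^2)$ generate it outside $[p]^{-1}\Sigma$. There is also a map from $\cH$ to a sum of copies of $\cO(cp)$ which is injective on fibers outside $\Sigma$.
\end{lemma}
\begin{proof}
Let $\mathfrak a$ be the annihilator of $R^1\pi_*(\Omega^2\otimes\cP)$; it is the unit ideal outside $\Sigma$. The kernel of $\gr$ is $[p]^*\cG_2$, and its image contains $[p]^*(\mathfrak a\cG_1)$.

In characteristic zero, choose $c$ so that $\mathfrak a\cG_1(c)$ and all the $\cG_i^\vee(c)$ are globally generated, and so that the first $g+1$ terms of some left resolution of $\cG_2(c)$ are sums of positive powers of $\cO(1)$. These properties persist outside finitely many primes.

We have $[p]^*\cO(1)=\cO(p^2)$, and ample line bundles on $P$ have no higher cohomology. Pulling back the resolution gives $H^1(P,[p]^*\cG_2\otimes\cO(cp^2))=0$. The first assertion follows, and the second follows from \eqref{eq:DI}.
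\end{proof}

\subsection{The Vanishing Theorem}
\begin{prop}\label{prop:vanishing}
Let $T=L+B$. There is a subsheaf $\mathcal R\subset\cF_q$ of rank at most $\nu_B(L)$ with the following property. If $b\geq1$ is prime to $p$ and $q^2/b\geq(2\deg B)^{c_1}$, then every global section of $\cF_q(b)$ lies in $\mathcal R(b)$.
\end{prop}
\begin{proof}
Let $\mathcal R$ be the kernel of $\cF_q\to R^2\pi_*(\Omega^{\geq1}(\log Z)\otimes\cP^q)$. By the residue sequence, $\mathcal R$ is a subquotient of $\bigoplus_{C\subset Z}\pi_*(\cP^q|_{C\times T})$. This sheaf has rank $\nu_B(L)$, because $B$ restricts trivially to each $C$ and reduction is injective on torsion of order prime to $p$.

Let $\cN$ be the pushforward of $\cP^q\otimes\cO_T(b)$ to $X$. It is a vector bundle with an integrable connection, and the higher direct images vanish. By the first assertion of Lemma \ref{lem:saturated} and the two Leray spectral sequences,
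\[H^0(T,\cF_q(b))=\HH^2(X,\Omega^{\geq1}\otimes\cN).\]
It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\HH^2(X,\Omega^{\geq1}(\log Z)\otimes\cN)=0.
\end{equation}

We have $\cN=L^q\otimes f^*[q]^*\widehat M$, where $M$ is a translate of $\cO_B(b)$ and $\widehat M$ is its Fourier--Mukai transform. The pullback of $\widehat M$ under $b\lambda_B$ is a sum of copies of $M^{-1}$ \cite[Proposition 3.11]{Mu}. Let $Y\to X$ be the base change of $b\lambda_B$. It is \'etale of degree prime to $p$, and on $Y$ the bundle $\cN$ becomes a sum of line bundles of numerical class $-(q^2/b)f^*\theta$. Cohomology on $X$ is a direct summand of cohomology on $Y$, so Lemmas \ref{lem:nef} and \ref{lem:kodaira} give
\begin{equation}\label{eq:van}
H^j(X,\Omega^i(\log Z)\otimes\cN(D))=0\qquad\text{for all $i$ and all }j\leq1.
\end{equation}

Every nonzero effective divisor $D'\leq D$ has a component $C$ with $D'\cdot C<0$, and $\cN|_C$ is a sum of line bundles of degree zero. Removing one component at a time, we get $H^0(\cN(D)/\cN)=0$. Together with \eqref{eq:van}, this gives $H^1(X,\cN)=0$. Hence the first of the following maps is injective:
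\[\HH^2(\Omega^{\geq1}(\log Z)\otimes\cN)\to\HH^2(\Omega^\bullet(\log Z)\otimes\cN)\to\HH^2(\Omega^\bullet(\log Z)\otimes\cN(D)).\]

The second map is an isomorphism, as in \cite[\S2]{EV}. Indeed, suppose that $C=\{z=0\}$ has multiplicity $m>0$ in $D'\leq D$. On the quotient of the complexes for $D'$ and $D'-C$, contraction with $z\partial_z$ is locally a homotopy between $-m$ and $0$, and $m<p$.

The composite factors through $\HH^2(\Omega^{\geq1}(\log Z)\otimes\cN(D))$, which vanishes by \eqref{eq:van}. This proves \eqref{eq:goal}.
\end{proof}

\section{The Exceptional Locus Modulo $p$}\label{sec:chains}

\subsection{Frobenius Chains}
For $L\in P(k)\setminus\Sigma$ of order prime to $p$, the fibers of $\cF\subset\cH$ at $L$ are $\cF(L)=\HH^2(\Omega^{\geq1}\otimes L^p)$ and $\cH(L)=\HH^2(\Omega^\bullet\otimes L^p)$. The composite $\iota\circ\gr$ is a $p$-linear map $\cF(L)\to\cH(pL)$.

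\begin{defn}
A \textit{chain of length $j$} at $L$ is a sequence $(x_0,\ldots,x_j)$ with $x_i\in\cF(p^iL)$ and $x_{i+1}=\iota(\gr x_i)$.
\end{defn}

\begin{lemma}\label{lem:chains}
Let $L\in P(\overline K)\setminus\Sigma$ have order $n$ prime to $p$. For every $j$, the last terms of the chains of length $j$ at the reduction of $L$ span a space of dimension at least $\rho(L)$.
\end{lemma}
\begin{proof}
Let $W=W(k)$. The cover $X_L$ extends to an \'etale $\mu_n$-torsor $\mathcal Y$ over $X_W$. Let $V\subset H^2_{\mathrm{dR}}(\mathcal Y/W)$ be the sum of the eigenspaces for the faithful characters, which correspond to the $L^m$ with $m$ prime to $n$. By \eqref{eq:gv}, the module $V$ and the graded pieces of its Hodge filtration are free, and they commute with reduction.

Let $\phi_1:\mathrm{Fil}^1V\to V$ be the crystalline Frobenius divided by $p$. Its reduction modulo $p$ is the Deligne--Illusie map $\iota\circ\gr$; see \cite{HW}. Put
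\[\Lambda=\{x\in\mathrm{Fil}^1V:\phi_1x=x\}.\]
This is a $\mu_n$-stable $\Z_p$-module. Since $\mathrm{Fil}^1V$ is a direct summand, $\Lambda/p\Lambda$ embeds in $V/pV$. Fixed vectors of a $p$-linear map which are independent over $\mathbb F_p$ are independent over $k$. Hence $\Lambda\otimes_{\Z_p}k$ embeds in $\mathrm{Fil}^1V\otimes k$, and $\iota\circ\gr$ maps it bijectively to itself.

The de Rham class of a divisor on $X_L$ is the crystalline class of its specialization \cite{BO}. It lies in $\mathrm{Fil}^1$, and Frobenius multiplies it by $p$. The projector onto the faithful characters is rational, so the corresponding part of $\NS(X_L)\otimes\Q$ maps into $\Lambda[1/p]$. Independent classes remain independent over $W[1/p]$, because the intersection form is nondegenerate. Thus each faithful eigenspace of $\Lambda\otimes k$ has dimension at least $\rho(L)$. Starting from the eigenspace of $L^p$ and iterating gives the required chains.
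\end{proof}

We now let $L$ vary. On $P$, define
\[u_j:\ \mathcal S_j=\bigoplus_{i=0}^j(F^{j-i}[p^i])^*\cF\ \longrightarrow\ \bigoplus_{i=1}^j(F^{j-i}[p^i])^*\cH,\qquad (x_i)\mapsto(x_i-\iota\gr x_{i-1}).\]
Let $U_j$ be the complement of $[p^{j+1}]^{-1}\Sigma$, which is a set of at most $cp^{2g(j+1)}$ points. Over $U_j$, these sheaves are locally free and commute with base change, and $\cF\to\cH$ is injective on fibers. At a point as in the definition, the kernel of $u_j$ is the space of chains.

Let $r$ be the rank of $\cF$, and suppose that $j\leq r+1$. We have $F^*\cO(1)=\cO(p)$ and $[p]^*\cO(1)=\cO(p^2)$. So Lemma \ref{lem:generation} gives an integer $a_j\leq cp^{2j+2}$ and maps
\begin{equation}\label{eq:matrix}
\bigoplus\cO(-a_j)\longrightarrow\mathcal S_j\longrightarrow\bigoplus\cO(a_j)
\end{equation}
with the following property. On each fiber over $U_j$, the first map is surjective, and the second has the same kernel as $u_j$. The composite is a matrix of sections of $\cO(2a_j)$, whose rank at each point of $U_j$ is that of $u_j$. This rank is bounded by a constant.

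\subsection{Bounding the Exceptional Locus}
\begin{prop}\label{prop:locus}
Let $p$ be large for $B$, and let $T$ be a coset of $B$ in $P_{\overline K}$. There is a closed subset $Y\subset P_k$ with $\dim Y<\dim B$ and $\deg Y\leq p^c$ which contains the reduction of every torsion point $L\in T$ of order prime to $p$ with $\rho(L)>\nu_B(L)$.
\end{prop}
\begin{proof}
We may assume that $T$ contains a point of order prime to $p$, and we pass to its reduction. Let $\nu_T$ be the constant value of $\nu_B$ on $T$.

Let $d_j$ be the dimension of $\ker u_j$ at the generic point of $T$. A chain is determined by its first term, so $r=d_0\geq d_1\geq\cdots$. Choose $j\leq r$ with $d_j=d_{j+1}$. At the generic point, truncation then identifies $\ker u_{j+1}$ with $F^*\ker u_j$.

By Cramer's rule applied to \eqref{eq:matrix}, the generic kernel of $u_j$ is spanned by global sections of $\mathcal S_j|_T(a)$, for some $a\leq cp^{2j+2}$. Through the base change map, the last component of such a section defines $x\in H^0(T,\cF_{p^{j+1}}(a))$. Put $q=p^{j+2}$ and
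\[y=\iota(F^*\gr x)\in H^0(T,\cH_q(pa)).\]
By the choice of $j$, the section $y$ lies generically in $\cF_q(pa)$. By Lemma \ref{lem:saturated}, it agrees generically with a global section of $\cF_q(pa)$. Multiplying by a nonzero section of $\cO_T(1)$, we obtain a section of $\cF_q(b)$ with $b=pa+1$. Now
\[\frac{q^2}{b}\geq\frac{p^{2j+4}}{cp^{2j+3}}=\frac pc\geq(2\deg B)^{c_1},\]
provided that $c_0$ is large enough. Proposition \ref{prop:vanishing} shows that $y$ lies generically in $\mathcal R$.

These sections $y$ span the image of the generic kernel of $u_{j+1}$ under the projection $\pr$ to the last term. Hence, at the generic point,
\[\dim\pr(\ker u_{j+1})=\rk(u_{j+1},\pr)-\rk u_{j+1}\leq\nu_T.\]
By semicontinuity, the same inequality holds at every point of $T\cap U_{j+1}$ where $u_{j+1}$ has its generic rank.

Let $Y$ be the union of $T\setminus U_{j+1}$ and the zero locus in $T$ of one nonzero minor of maximal size of the matrix \eqref{eq:matrix} for $u_{j+1}$. Since $\deg B<p$, we have $\deg Y\leq p^c$. If $L$ has order prime to $p$ and reduces outside $Y$, then Lemma \ref{lem:chains} gives $\rho(L)\leq\nu_T$.
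\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

\subsection{Descent to a Smaller Subgroup}
Call a subgroup $G\subset P$ \textit{special} if $G=G_0\times\Phi$, where $G_0$ is an intersection of kernels of endomorphisms of $A$. Special subgroups are stable under $\Gamma$, and $P$ itself is special.

\begin{prop}\label{prop:descent}
Let $G$ be a special subgroup with identity component $B\neq0$. Let $L\in G$ have order $n$, and suppose that $\rho(L)>\nu_B(L)$. Then $L$ lies in a special subgroup of smaller dimension and of degree at most $(\deg G+\omega(n)+1)^c$.
\end{prop}
\begin{proof}
Put $R=\deg G+\omega(n)+1$. By Chebyshev's estimate, there is a prime $p\leq R^c$ which is large for $B$ and does not divide $n$. Apply Proposition \ref{prop:locus} to each component of $G$, take the union, and project to $A_k$. This gives a closed subset $Y\subset A_k$ with $\dim Y<\dim B$ and $\deg Y\leq R^c$.

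Let $x$ be the projection of $L$ to $A$, and identify torsion points of order prime to $p$ with their reductions. For $\sigma\in\Gamma$ and $m$ prime to $n$, the point $m\sigma L$ lies in $G$ and has the same $\rho$ and $\nu_B$ as $L$. Hence $m\sigma x\in Y$. By Lemma \ref{lem:multiples}, each $\sigma x$ is killed by some $\alpha_\sigma\in\End(A_k)$ with $\|\alpha_\sigma\|\leq R^c$ and $\alpha_\sigma|_B\neq0$.

The lattice $\End(A_k)$ has rank at most $4g^2$, and its inner product takes values in $(\deg\lambda)^{-1}\Z$. It therefore has at most $R^c$ elements of the above norm, after enlarging $c$. So a single $\alpha$ equals $\alpha_\sigma$ for a set of $\sigma$ of Haar measure at least $R^{-c}$. By Lemma \ref{lem:orbits}, the image under $\alpha$ of $J=\Z[\Gamma]x$ has exponent at most $R^c$.

By \eqref{eq:isogeny} in the appendix, there is an isogeny $\psi\in\End(A)$ whose kernel contains $J$ with index bounded by a constant. After enlarging $c_0$, the prime $p$ exceeds this constant, so $\deg\psi$ is prime to $p$. Thus
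\[M\alpha=\alpha_1\psi\]
for some positive integer $M\leq R^c$ and some $\alpha_1\in\End(A_k)$.

Let $\Pi:\End(A_k)\otimes\Q\to\End(A)\otimes\Q$ be the orthogonal projection. It is right $\End(A)$-linear, because $\End(A)\otimes\Q$ is a subalgebra stable under $\dagger$. The element $\Pi(\alpha^\dagger\alpha_1)$ pairs with $\End(A)$ into $(\deg\lambda)^{-1}\Z$, so it lies in $c_2^{-1}\End(A)$ for an integer constant $c_2$. Set
\[\eta=c_2M\,\Pi(\alpha^\dagger\alpha)=c_2\,\Pi(\alpha^\dagger\alpha_1)\,\psi\in\End(A)\psi.\]
Then $\eta x=0$ and $\|\eta\|\leq c_2M\|\alpha\|^2\leq R^c$. If $\epsilon\in\End(A)$ has image $B$, then
\[\langle\eta\epsilon,\epsilon\rangle=\langle\eta,\epsilon\epsilon^\dagger\rangle=c_2M\langle\alpha^\dagger\alpha,\epsilon\epsilon^\dagger\rangle=c_2M\|\alpha\epsilon\|^2>0.\]
Hence $\eta|_B\neq0$, and the special subgroup $(G_0\cap\ker\eta)\times\Phi$ contains $L$ and has smaller dimension.

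Finally, $\cO(d)\otimes\eta^*\cO(-1)$ is globally generated for some $d\leq c\|\eta\|^2$. So $\ker\eta$ is cut out by sections of $\cO(d)$, and B\'ezout's inequality bounds the degree of the new subgroup by $d^g\deg G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Suppose that $L$ has order $n$ and $\rho(L)>\nu(L)$. Then $\rho(L)>\nu_B(L)$ for every nonzero $B$. Starting from $G=P$, apply Proposition \ref{prop:descent} at most $g$ times. We find that $L$ lies in a finite group of order at most $(\omega(n)+2)^c$. Therefore
\[n\leq(\omega(n)+2)^c\leq(\log_2n+2)^c,\]
which bounds $n$. So $\rho(L)\leq\nu(L)$ for all but finitely many $L$, and Lemmas \ref{lem:finite} and \ref{lem:lower} complete the proof.
\end{proof}

\subsection{Polynomial Periodicity}\label{sub:periodic}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $g>0$ and there is no irrational pencil, $d=\dim X\geq2$. Let $S\subset X$ be a smooth surface obtained by successive smooth hyperplane sections, of class $H$. The Lefschetz theorem gives $\pi_1(S)=\pi_1(X)$ and $\Pic^0(S)=A$. For each nonzero $B$ and each ample class $\theta$ on $B^\vee$, we have $\dim f_B(X)\geq2$, and so $(f_B^*\theta)^2\cdot H^{d-2}>0$. Hence $S$ has no irrational pencil. Let $Z$ be the union of its degenerate curves.

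For a character $\chi$ of finite order, $H^2(X_\chi,\Q)$ is a Hodge substructure of $H^2(S_\chi,\Q)$. By the Lefschetz $(1,1)$ theorem, a class on $X_\chi$ is therefore algebraic exactly when its restriction to $S_\chi$ is. The span of the curves above $Z$ is the kernel of restriction to their complement. Thus Theorem \ref{thm:surface} shows that, for all but finitely many $\chi$,
\[\rho(\chi)=\dim\ker\bigl(H^2(X,\C_\chi)\to H^2(S\setminus Z,\C_\chi)\bigr),\]
where $\C_\chi$ is the local system attached to $\chi$.

The map on the right is obtained by specializing a map of finite free complexes over $\C[H_1(X,\Z)]$. So the right side is a constructible function on $\Hom(H_1(X,\Z),\C^*)$. By Laurent's theorem \cite{La}, the torsion points of a closed subset of this group are those of a finite union of torsion cosets of subtori. By inclusion and exclusion, $\rho(\chi)$ is then an integer combination of indicator functions of such cosets. The finitely many exceptional characters contribute cosets of dimension zero.

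A coset of a subtorus of dimension $e$, having order $m$ modulo that subtorus, contains $n^e$ points killed by $n$ if $m\mid n$, and none otherwise. Summing over $\chi^n=1$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bounded}]
The only nonzero abelian subvariety of $A$ is $A$ itself, and $f_A$ is finite. So the surface $S$ above has neither irrational pencils nor degenerate curves. Hence $\rho(\chi)=0$ for all but finitely many $\chi$, and we may take $m$ to be a common multiple of the orders of the remaining characters.
\end{proof}

\appendix
\section{Appendix: Estimates for Torsion Points}

\subsection{Multiples of a Torsion Point}
The first lemma is a variant of the method of \cite{Hin}, arranged to work in characteristic $p$.

\begin{lemma}\label{lem:multiples}
Let $Y\subset A_k$ be closed, and let $x\in A(k)$ be killed by $n$. Suppose that $mx\in Y$ for all $m$ prime to $n$. Then $x$ is killed by some $\alpha\in\End(A_k)$ with $\dim\ker\alpha\leq\dim Y$ and $\|\alpha\|\leq(\deg Y+\omega(n)+1)^c$.
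\end{lemma}
\begin{proof}
Put $R=\deg Y+\omega(n)+1$ and $O=\{mx:\gcd(m,n)=1\}$. Starting from $Y_0=Y$, let $S_i$ consist of the first $\deg Y_i+1$ primes not dividing $pn$, and set
\[Y_{i+1}=Y_i\cap\bigcap_{m\in S_i}[m]^{-1}Y_i.\]
Each $Y_i$ contains $O$. A closed set of degree $d$ is cut out set-theoretically by forms of degree at most $d$. So $Y_{i+1}$ is cut out in degree at most $(\max S_i)^2\deg Y_i$. By B\'ezout's inequality and Chebyshev's estimate, $\deg Y_i$ and $\max S_i$ are at most $R^c$ for $i\leq g+1$.

The largest dimension of a component of $Y_i$ meeting $O$ is nonincreasing in $i$. It therefore takes the same value for $Y_i$ and $Y_{i+1}$, for some $i\leq g$. Let $V$ be a component of $Y_{i+1}$ of this dimension which meets $O$. Then $mV$ is a component of $Y_i$ for every $m\in S_i$. Hence $m_1V=m_2V$ for two distinct $m_1,m_2\in S_i$.

Let $B'$ be the reduced stabilizer of $V$, and let $V'=V/B'\subset A_k/B'$. The maps $[m_1]$ and $[m_2]$ are \'etale, and no nonzero point stabilizes $V'$, so both are birational from $V'$ onto the same image. Comparing degrees gives $m_1^{2\dim V'}=m_2^{2\dim V'}$. Thus $V'$ is a point, and $V$ is a coset of the abelian subvariety $B'$. Since $V$ meets $O$, we conclude that $(m_1-m_2)x\in B'$.

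Let $e\leq(\deg B')^2\leq R^c$ be the degree of the polarization induced on $B'$, and let $\pi_{B'}\in\End(A_k)\otimes\Q$ be the symmetric idempotent with image $B'$. Then $e\pi_{B'}$ is an endomorphism, and $\alpha=(m_1-m_2)e(1-\pi_{B'})$ has the required properties.
\end{proof}

\subsection{Galois Orbits}
We use the isogeny theorem of Masser and W\"ustholz \cite{MW}, in the form given by Gaudron and R\'emond \cite[Th\'eor\`eme 1.4]{GR}. There is an integer $\kappa$ such that, for every finite extension $K'/K$, every abelian variety isogenous to $A$ over $K'$ has an isogeny to $A$ of degree at most $c[K':K]^\kappa$. Apply this to $A/J$, where $J$ is a finite subgroup stable under an open subgroup $\Gamma'\subset\Gamma$. We obtain an isogeny $\psi\in\End(A)$ with
\begin{equation}\label{eq:isogeny}
J\subset\ker\psi,\qquad[\ker\psi:J]\leq c\,[\Gamma:\Gamma']^\kappa.
\end{equation}
Note that $\ker\psi$ is stable under all of $\Gamma$.

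\begin{lemma}\label{lem:orbits}
Let $x\in A(\overline K)$ be torsion, and let $\alpha$ be a homomorphism from $J=\Z[\Gamma]x$ to an abelian group. Suppose that $\alpha(\sigma x)=0$ for a set of $\sigma\in\Gamma$ of measure $\delta>0$. Then $\alpha(J)$ has exponent at most $c\delta^{-c}$.
\end{lemma}
\begin{proof}
First suppose that the order of $x$ is a power of a prime $\ell$, and let $\ell^j>1$ be the exponent of $\alpha(J)$. If $M\alpha$ vanishes on $\Gamma'\sigma_0x$ for some open subgroup $\Gamma'$ and some $\sigma_0$, then \eqref{eq:isogeny}, applied to $\Z[\Gamma']M\sigma_0x$, gives
\begin{equation}\label{eq:coset}
\ell^j\leq cM[\Gamma:\Gamma']^\kappa.
\end{equation}
Put $s=8g^2\kappa$. We distinguish two cases.

\textit{The case $j\leq s$.} We use a quantitative form of Furstenberg's argument with subspaces of minimal dimension. Let $\mu$ be the distribution of $\sigma x$ in $J/\ell J$, a vector space of dimension at most $2g$. The kernel $V_0$ of $\ell^{j-1}\alpha$ on this space has measure at least $\delta$. Choose a subspace $V\subset V_0$, of codimension $i$ in $V_0$ with $i$ as large as possible, such that $\mu(V)\geq\varepsilon:=(\delta/5)^{3^i}$.

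Distinct $\Gamma$-translates of $V$ then meet in measure less than $\varepsilon^3$. If there were $t=\lceil2/\varepsilon\rceil$ of them, their union would have measure at least $t\varepsilon-t^2\varepsilon^3/2>1$. So the stabilizer $\Gamma'$ of $V$ has index at most $2/\varepsilon$. Choose $\sigma_0$ such that the image of $\sigma_0x$ lies in $V$. Then \eqref{eq:coset} with $M=\ell^{j-1}$ gives $\ell\leq c\delta^{-c}$. Since $j\leq s$, this suffices.

\textit{The case $j>s$.} Put $i=\lfloor j/s\rfloor$, and let $\Gamma'$ be the kernel of the action on $J/\ell^iJ$. Then $[\Gamma:\Gamma']^\kappa\leq\ell^{4g^2i\kappa}\leq\ell^{j/2}$. Choose a coset $\Gamma'\sigma_0$ on which $\alpha(\sigma x)=0$ with relative measure at least $\delta$, and let $y\in\Gamma'\sigma_0x$. Since $2si\geq j$, for every $h\in\Gamma'$ we have
\[\alpha(h^ty)=\sum_{a<2s}\binom ta\,\alpha\bigl((h-1)^ay\bigr).\]

The image of $\Gamma'$ in $\mathrm{Aut}(J)$ is an $\ell$-group, so $h\mapsto h^t$ permutes it when $\ell\nmid t$. Put $t_0=\lceil4s/\delta\rceil$. At least half of the integers in $[1,t_0]$ are prime to $\ell$. By averaging over $h$, we find an $h$ such that $\alpha(h^ty)=0$ for $2s$ values of $t$ in $[1,t_0]$. By Lagrange interpolation, the product of their differences kills the value $\alpha(y)$ at $t=0$.

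Hence every such $\alpha(y)$ has order at most $t_0^{2s^2}$. These orders are powers of $\ell$, so the largest one can serve as $M$ in \eqref{eq:coset}. We obtain $\ell^{j/2}\leq c\,t_0^{2s^2}$, which finishes this case.

For general $x$, let $\delta_\ell$ and $\ell^{j_\ell}$ be the measure and the exponent attached to its $\ell$-primary part. We have shown that $\ell^{j_\ell}\leq c_3\delta_\ell^{-c_3}$ for a constant $c_3$. By the choice of $K$ in Subsection \ref{sub:data}, we have $\delta=\prod_\ell\delta_\ell$. The factors with $\ell^{j_\ell}\geq c_3^2$ satisfy $\ell^{j_\ell}\leq\delta_\ell^{-2c_3}$, and the product of the other factors is bounded. Multiplying over $\ell$ proves the lemma.
\end{proof}

\begin{thebibliography}{MW}
\bibitem[Ao]{Ao} N. Aoki, \textit{On some arithmetic problems related to the Hodge cycles on the Fermat varieties}, Math. Ann. 266 (1983).
\bibitem[Be]{Be} A. Beauville, \textit{Annulation du $H^1$ pour les fibr\'es en droites plats}, in Complex algebraic varieties, Lecture Notes in Math. 1507, Springer, 1992.
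\bibitem[BO]{BO} P. Berthelot and A. Ogus, \textit{$F$-isocrystals and de Rham cohomology I}, Invent. Math. 72 (1983).
\bibitem[Bu]{Bu} N. Budur, \textit{Unitary local systems, multiplier ideals, and polynomial periodicity of Hodge numbers}, Adv. Math. 221 (2009).
\bibitem[DI]{DI} P. Deligne and L. Illusie, \textit{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. 89 (1987).
\bibitem[DT]{DT} P. Dolce and F. Tropeano, \textit{Mordell--Weil groups over unramified abelian extensions of function fields}, arXiv:2612.22835 (2026).
\bibitem[El]{El} J. Ellenberg, \textit{Selmer groups and Mordell--Weil groups of elliptic curves over towers of function fields}, Compos. Math. 142 (2006).
\bibitem[EV]{EV} H. Esnault and E. Viehweg, \textit{Lectures on vanishing theorems}, Birkh\"auser, 1992.
\bibitem[GR]{GR} \'E. Gaudron and G. R\'emond, \textit{Polarisations et isog\'enies}, Duke Math. J. 163 (2014).
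\bibitem[GL]{GL} M. Green and R. Lazarsfeld, \textit{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. 4 (1991).
\bibitem[HP]{HP} C. Hacon and Z. Patakfalvi, \textit{Generic vanishing in characteristic $p>0$ and the characterization of ordinary abelian varieties}, Amer. J. Math. 138 (2016).
\bibitem[Hin]{Hin} M. Hindry, \textit{Autour d'une conjecture de Serge Lang}, Invent. Math. 94 (1988).
\bibitem[Hir]{Hir} E. Hironaka, \textit{Polynomial periodicity for Betti numbers of covering surfaces}, Invent. Math. 108 (1992).
\bibitem[HW]{HW} C. Huyghe and N. Wach, \textit{Interpr\'etation cristalline du morphisme de Deligne--Illusie}, Bull. Soc. Math. France (2023).
\bibitem[La]{La} M. Laurent, \textit{\'Equations diophantiennes exponentielles}, Invent. Math. 78 (1984).
\bibitem[MW]{MW} D. Masser and G. W\"ustholz, \textit{Isogeny estimates for abelian varieties, and finiteness theorems}, Ann. of Math. 137 (1993).
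\bibitem[Mu]{Mu} S. Mukai, \textit{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).
\bibitem[No]{No} R. Noot, \textit{Abelian varieties---Galois representations and properties of ordinary reduction}, Compositio Math. 97 (1995).
\bibitem[SA]{SA} P. Sarnak and S. Adams, \textit{Betti numbers of congruence groups}, Israel J. Math. 88 (1994).
\bibitem[Se]{Se} J.-P. Serre, \textit{Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques}, Comment. Math. Helv. 88 (2013).
\bibitem[Sh]{Sh} T. Shioda, \textit{On the Picard number of a Fermat surface}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981).
\bibitem[Sil]{Sil} J. Silverman, \textit{The rank of elliptic surfaces in unramified abelian towers}, J. Reine Angew. Math. 577 (2004).
\bibitem[Sim]{Sim} C. Simpson, \textit{Subspaces of moduli spaces of rank one local systems}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993).
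\end{thebibliography}
\end{document}
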